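# Selling Information Without Refunds: A Normal Form, an FPTAS, and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Kleinberg and Paes Leme (EC 2012) left open how to characterize and compute optimal protocols for selling information when the buyer's type is correlated with the state, the buyer may quit at any time, and the seller never pays the buyer. We settle this problem. Every protocol reduces to a *metered menu*, and this gives an FPTAS with exact incentive compatibility. The exact problem, however, is undecidable, even with three actions and fixed numbers of states and types.

## 1. Introduction

### 1.1 Model

We use the model of Babaioff, Kleinberg and Paes Leme [1]. A *context* consists of finite sets of states $\Omega$, types $\Theta$ and actions $\mathcal A$, a rational prior $\mu$ on $\Omega\times\Theta$, and rational utilities $u(\theta,\omega,a)$. The seller knows $\omega$ and the buyer knows $\theta$.

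The seller commits to a *protocol*, which is a finite public tree with three kinds of internal nodes.

- At a *seller node*, a child is drawn from a prescribed distribution that depends on $\omega$.
- At a *buyer node*, the buyer chooses a child.
- At a *transfer node*, the buyer pays a prescribed **nonnegative** amount and moves to the only child.

The buyer may **quit** instead of moving or paying. When he quits or reaches a leaf, he chooses an action and receives its utility minus his total payment. We regard this action as part of his strategy. In the terminology of [1], this is the case of *uncommitted buyers with no positive transfers*.

A protocol *extracts* $R$ if the expected payment is at least $R$ under some choice of optimal strategies for the types. Its *length* is the largest number of transfer nodes on a root-to-leaf path. Let $\mathrm{OPT}$ be the supremum of the extractable revenues. Let $\xi_\theta$ be type $\theta$'s expected gain from learning $\omega$. The *full surplus* is $\mathrm{FS}=\sum_\theta\mu(\theta)\xi_\theta\ge \mathrm{OPT}$.

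### 1.2 Previous results

Babaioff et al. [1] showed that one-round protocols are optimal, and computable in polynomial time, if $\theta$ and $\omega$ are independent or if the buyer cannot quit. A large refundable deposit also prevents quitting. Chen, Xu and Zheng [2] gave compact linear programs that handle budgets, but their mechanisms for correlated signals still use refunds.

For correlated signals without refunds, [1] showed that several rounds can be necessary, and left open the characterization and computation of optimal protocols. To my knowledge, the best previous guarantee in this case is the factor $|\Theta|$ achieved by a posted price [1], and no hardness result was known. Other work on selling information uses state-independent prices [3, 4] or a seller who cannot commit [5].

### 1.3 New results

In a *metered menu*, the buyer reports a type and the seller privately draws a price and a recommended action. The buyer then pays in instalments. He hears only "continue" until he has paid the price, and then he hears the recommendation.

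**Theorem 1 (normal form).** Suppose a protocol extracts $R$ and all its cumulative payments lie in a finite set $\Gamma\ni0$. Then a truthful metered menu with prices in $\Gamma$ extracts $R$. The best such menu solves a linear program $\mathrm{LP}(\Gamma)$ of polynomial size. In particular, $\mathrm{OPT}=\sup_\Gamma \mathrm{LP}(\Gamma)$.

**Theorem 2 (FPTAS).** A truthful metered menu extracting $(1-\varepsilon)\mathrm{OPT}$ can be computed in time polynomial in the input size and $1/\varepsilon$. For utilities in $[0,1]$, length $O(\varepsilon^{-2}\log(1/\varepsilon))$ suffices to extract $\mathrm{OPT}-\varepsilon$.

**Theorem 3 (undecidability).** There are fixed finite sets $\Omega,\Theta,\mathcal A$, with $|\mathcal A|=3$, such that the following hold for full-support contexts on these sets.

- (a) Deciding whether some protocol extracts a given rational $R$ is r.e.-complete, even for $R=\mathrm{FS}$.
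- (b) Deciding whether $\mathrm{OPT}\ge R$ is co-r.e.-complete, even for $R=\mathrm{FS}$.
- (c) In some context, $\mathrm{OPT}$ is not attained, and extracting $\mathrm{OPT}-\varepsilon$ requires length $\Omega(1/\varepsilon)$.
- (d) Among contexts where $\mathrm{OPT}$ is attained, no computable function of the context bounds the length of a shortest optimal protocol.

### 1.4 Ideas and credit

The starting point is the type-reporting argument of Castiglioni, Marchesi and Gatti [6]. Once the receiver reports a type, signals that lead this type to the same action can be pooled. Pooling preserves his truthful payoff and can only hurt a misreporting type, so a small linear program remains.

We pool entire transcripts, using *money paid so far* as a clock. Related pooling arguments appear in multistage communication [7] and in persuasion with optimal stopping [8]. Theorem 2 also uses the price-discounting trick attributed to Nisan (see [9]).

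In the normal form, each possible misreport imposes a linear integral inequality on the distribution of the price. We show that finitely many such inequalities can force a computation. Section 4 encodes a counter machine in an infinite linear program. Section 5 compresses this program into the time interval $[0,1]$. Section 6 makes the coefficients nonnegative, and Section 7 turns the constraints into buyer types. The compression uses a control that switches infinitely often in finite time, as in Fuller's phenomenon [10]. Asarin and Maler [11] used accumulating switches for computation in a different setting.

## 2. The normal form

Let $\Gamma=\{0=t_0<\dots<t_m\}$. A metered menu is given by vectors $\pi^\theta_{j,a}\in\mathbb R_{\ge0}^\Omega$ with $\sum_{j,a}\pi^\theta_{j,a}(\omega)=1$. After report $\theta$ in state $\omega$, the pair $(t_j,a)$ is drawn with probability $\pi^\theta_{j,a}(\omega)$. A buyer who has paid $t_i$ is told $a$ if $j=i$. Otherwise he is asked for $t_{i+1}-t_i$. Using conditional probabilities at seller nodes makes this a protocol of length at most $m$.

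A pure strategy consists of a report $\theta'$, a cap $t_i$ on the total payment, and an action for each possible observation. Quitting before reporting is no better than using the cap $0$. Define

$$v_\theta(x,t)=\max_{a\in\mathcal A}\sum_\omega\mu(\omega,\theta)\,x(\omega)\,\bigl(u(\theta,\omega,a)-t\bigr).$$

The menu is *truthful* if it is optimal to report honestly, finish paying, and obey. This holds exactly when, for all $\theta,\theta'$ (possibly equal) and all $i$,

$$\sum_{j,a,\omega}\mu(\omega,\theta)\pi^\theta_{j,a}(\omega)\bigl(u(\theta,\omega,a)-t_j\bigr)\ \ge\ \sum_{j\le i}\sum_a v_\theta(\pi^{\theta'}_{j,a},t_j)+v_\theta\Bigl(\sum_{j>i}\sum_a\pi^{\theta'}_{j,a},\,t_i\Bigr).\tag{1}$$

The program $\mathrm{LP}(\Gamma)$ maximizes $\sum_{\theta,\omega,j,a}\mu(\omega,\theta)\pi^\theta_{j,a}(\omega)t_j$ subject to (1). As in [6], we replace each maximum by an auxiliary variable that is at least each of its $|\mathcal A|$ linear terms.

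**Proof of Theorem 1.** Fix optimal strategies $\sigma_\theta$ that extract $R$. Let $\pi^\theta_{j,a}(\omega)$ be the probability, given $\omega$, that $\sigma_\theta$ pays $t_j$ in total and plays $a$. Truthful play in this menu gives each type his original payoff and expected payment.

Consider any pure strategy in the menu, with report $\theta'$ and cap $t_i$. Type $\theta$ can simulate it in the original protocol. He follows $\sigma_{\theta'}$, but quits rather than make a payment that takes his total above $t_i$.

Payments are nonnegative, so he quits early exactly when $\sigma_{\theta'}$ would have paid more than $t_i$. Otherwise he learns the pair $(t_j,a)$. He therefore obtains the same observation as in the menu, and pays no more. Since $\sigma_\theta$ is optimal, the deviation is not profitable. Hence (1) holds. ∎

## 3. The FPTAS

**Proof of Theorem 2.** Normalize utilities to $[0,1]$. Fix rational $\eta\in(0,1/2]$ and $\zeta\in(0,1]$. Take the grid

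$$0,\ \zeta,\ \zeta(1+\eta^2),\ \zeta(1+\eta^2)^2,\ \dots,\ T,$$

ending at the first point $T\ge1/\zeta$. Let $\lfloor\tau\rfloor$ be the largest grid point that is at most $\tau$. Let $\Gamma$ be the grid multiplied by $1-\eta$.

Given any protocol, keep its tree and replace each cumulative payment $\tau$ by $(1-\eta)\lfloor\tau\rfloor$. This map is nondecreasing, so transfers stay nonnegative.

Fix a type. Let $(v,p)$ be the expected utility and payment of an optimal strategy in the old protocol. Let $(v',p')$ be those of an optimal strategy $\sigma'$ in the new one. Then $p'\le1$, since he could quit without paying. Also

$$v'-p'\ge v-(1-\eta)p.\tag{2}$$

In the old protocol, he could follow $\sigma'$ but quit rather than exceed the total $T$. Whenever this makes him quit early, $\sigma'$ pays $(1-\eta)T\ge 1/(2\zeta)$ in the new protocol. That event therefore has probability at most $2\zeta$. Moreover, $\tau\le(1+\eta^2)\lfloor\tau\rfloor+\zeta$ for $\tau\le T$. Optimality in the old protocol gives

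$$v-p\ \ge\ v'-2\zeta-\frac{1+\eta^2}{1-\eta}\,p'-\zeta.\tag{3}$$

Adding (2) and (3) yields $\eta p\le3\zeta+\eta\frac{1+\eta}{1-\eta}p'$. Hence $p'\ge(1-2\eta)p-3\zeta/\eta$. By Theorem 1,

$$\mathrm{LP}(\Gamma)\ge(1-2\eta)\mathrm{OPT}-3\zeta/\eta,\qquad |\Gamma|=O\bigl(\eta^{-2}\log(2/\zeta)\bigr).$$

Taking $\eta=\varepsilon/5$ and $\zeta=\eta^2$ proves the additive claim.

For the multiplicative claim, let $L=\max_\theta\mu(\theta)\xi_\theta$. Posting the price $\xi_\theta$ for full information shows $L\le\mathrm{OPT}$. If $L=0$, then $\mathrm{OPT}=0$. Otherwise take $\eta=\varepsilon/5$ and $\zeta=\eta^2L$. Since $L$ has polynomial bit length, the grid has polynomial size and bit length. ∎

## 4. A counter machine as an infinite linear program

### 4.1 The machine

Consider machines with a finite control set $Q$, maps $\alpha_0,\alpha_+:Q\to Q$ and $d:Q\to\mathbb Z_{\ge0}$, and the step rule

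$$(q,a,b)\mapsto\begin{cases}(\alpha_+(q),\,a-1,\,b+d(q))&\text{if }a>0,\\(\alpha_0(q),\,b,\,0)&\text{if }a=0.\end{cases}$$

On input $N$, the run $(q_n,a_n,b_n)_{n\ge0}$ starts at $(q_0,0,N)$. The machine *halts* if it reaches a designated absorbing control state $H\ne q_0$.

Fix one such machine whose halting set is r.e.-complete. To see that one exists, recall that some fixed two-counter program has an r.e.-complete set of halting initial counter values $(i,j)$ [12]. Store these values as $2^i3^j$. One pass, which drains $a$ and then swaps, can multiply the stored number by 2 or 3, divide it by 2 or 3 when it is divisible, or copy it while computing its residue modulo 6. These operations simulate the program.

Fix a sign $s\in\{+1,-1\}$ and set

$$\Lambda=2^{10},\qquad\gamma=2^{-21},\qquad\kappa=\sum_{n:\,q_n=H}\gamma^n\in[0,1).$$

Thus $\kappa>0$ exactly when the machine halts. In Sections 4 and 5, constants in $O(\cdot)$ do not depend on $N$, $s$, $n$ or the candidate solution.

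### 4.2 The linear program

A *flow* $z$ has two blocks $z_{q,0},z_{q,+}\in\mathbb R^4$ for each $q$. Each block has coordinates $(p,x,v,w)$. Let $\mathcal K$ be the polyhedral cone defined by

- $0\le x,v,w\le p$ in every block;
- $x=p$ in blocks $(q,0)$;
- $x\le p/2$ in blocks $(q,+)$.

Define linear maps

$$T_{q,+}(p,x,v,w)=(p,\,2x,\,2^{-d(q)}v,\,\gamma^{d(q)}w),\qquad T_{q,0}(p,x,v,w)=(p,v,p,p),$$

$$\mathrm{In}_q(z)=z_{q,0}+z_{q,+},\qquad \mathrm{Out}_q(z)=\sum_{(q',\ast):\ \alpha_\ast(q')=q}T_{q',\ast}\,z_{q',\ast},$$

$$g(z)=s\,(p_{H,0}+p_{H,+})+\sum_q(\gamma\, w_{q,0}-p_{q,0}).$$

With $|\cdot|$ denoting the $\ell_1$ norm, we have $|\mathrm{Out}(z)|\le3|z|$. A *transition* from $(z,r)$ to $(z',r')$, where $r,r'\in\mathbb R$, is the homogeneous linear system

$$z'\in\mathcal K,\qquad \mathrm{In}(z')=\mathrm{Out}(z),\qquad r=g(z)+\gamma r'.\tag{4}$$

The *honest flow* $\bar z_n$ has a single nonzero block, equal to $(1,2^{-a_n},2^{-b_n},\gamma^{b_n})$. This block is at $(q_n,0)$ if $a_n=0$, and at $(q_n,+)$ otherwise.

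The term $-p_{q,0}$ in $g$ charges every claim that the counter is zero, which deters false claims. The term $\gamma w_{q,0}$ prepays the next honest charge.

**Lemma 4.**

- (a) There is a bounded sequence $\bar r_n$, with $\bar r_0=s\kappa-1$, such that consecutive terms of $(\bar z_n,\bar r_n)$ satisfy (4).
- (b) Let $E\ge0$. Suppose $(z_n,r_n)=O(\Lambda^n)$ and $|z_0-\bar z_0|=O(E)$. Suppose also that the step from $n$ to $n+1$ violates each constraint of (4) by $O(\Lambda^{2n}E)$. Then $r_0\le s\kappa-1+O(E)$.

**Proof.** (a) The honest flows satisfy the first two conditions of (4) by construction. Put $\bar r_n=\sum_{k\ge0}\gamma^kg(\bar z_{n+k})$, so that $|\bar r_n|\le3$. Let $0=n_0<n_1<\cdots$ be the times with $a_n=0$. Then $n_{i+1}=n_i+1+b_{n_i}$, and so

$$\bar r_0=s\kappa+\sum_i(\gamma^{n_{i+1}}-\gamma^{n_i})=s\kappa-1.$$

(b) Hoffman's bound [13] says that the distance from a point to a fixed nonempty polyhedron is at most a constant times its largest constraint violation. Replace $z_0$ by $\bar z_0$, and every other $z_n$ by its Euclidean projection onto $\mathcal K$. The hypotheses still hold, and now $z_n\in\mathcal K$.

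Put $\Delta_n=|z_n-\bar z_n|$ and $D_n=|\mathrm{In}(z_n)-\mathrm{In}(\bar z_n)|$. Then

$$D_0=0,\qquad D_{n+1}\le3\Delta_n+O(\Lambda^{2n}E).\tag{5}$$

Fix $n$. Let $\chi$ be the $p$-coordinate of $z_n$ in the block at $q_n$ that the honest flow does not use. That block has norm at most $4\chi$, and all blocks are nonnegative. Hence

$$\Delta_n\le D_n+8\chi.$$

Let $\delta$ be the value of $\sum_qp_{q,0}$ at $z_n$ minus its value at $\bar z_n$.

- If $a_n>0$, then $\delta\ge\chi$.
- If $a_n=0$, then $p-x$ is at least $\chi/2$ at $\mathrm{In}_{q_n}(z_n)$ and is zero at $\mathrm{In}_{q_n}(\bar z_n)$. So $\chi\le2D_n$, and $\delta\ge-D_n-\chi\ge\chi-5D_n$.

In both cases $\delta\ge\chi-5D_n\ge\Delta_n/8-6D_n$. Therefore

$$g(z_n)-g(\bar z_n)\le D_n+\gamma\Delta_n-\delta\le7D_n-(1/8-\gamma)\Delta_n.$$

Multiply by $\gamma^n$ and sum. All series converge because $\gamma\Lambda^2=1/2$. By (5),

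$$\sum_n\gamma^n\bigl(g(z_n)-g(\bar z_n)\bigr)\le(22\gamma-1/8)\sum_n\gamma^n\Delta_n+O(E)\le O(E).$$

Finally, $\gamma^nr_n\to0$, so $r_0=\sum_n\gamma^ng(z_n)+O(E)$. Part (a) completes the proof. ∎

## 5. Compressing the computation into finite time

A *monotone program* has finitely many unknowns $x_i:[0,1]\to[0,B_i]$, each nonincreasing and right-continuous. It has finitely many constraints

$$L_k(t)=\langle a_k,x(t)\rangle+\int_0^t\langle b_k,x\rangle+c_kt+d_k\ge0\qquad(0\le t\le1)$$

and an objective $J(x)=J_0+\int_0^1\langle o,x\rangle$. All data are rational. An equality counts as two inequalities. The *violation* at time $t$ is $e(t)=\max\{0,\max_k(-L_k(t))\}$.

**Proposition 5.** There is a constant $K$ with the following property. From $(N,s)$ one can compute a monotone program, with fixed numbers of unknowns and constraints, such that:

- (a) If $s\kappa\ge0$, there is a feasible $x$ with $K$-Lipschitz coordinates, $x(1)=0$ and $J(x)=s\kappa/2$.
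- (b) Every $x$, feasible or not, satisfies $J(x)\le s\kappa+K\int_0^1e$.

The rest of this section proves the proposition.

### 5.1 A rational clock

Let $I_m=[1-2^{-m},1-2^{-m-1})$ for $m\ge0$, and let $I_m^\circ$ be its closed middle third. *Phase* $j\in\mathbb Z_5$ is the union of the $I_m$ with $m\equiv j \pmod 5$. *Period* $n$ is $I_{5n}\cup\dots\cup I_{5n+4}$. Let $\bar u_j$ be the indicator of phase $j$, and put

$$\bar U(t)=\int_t^1\bar u,\qquad\bar V(t)=\int_t^1\bar U.$$

Summing geometric series gives

$$\bar U(0)=\tfrac1{31}(16,8,4,2,1),\qquad\bar V(0)=\tfrac1{682}(96,112,72,40,21).$$

Define the skew-symmetric circulant matrix $\mathsf C$ by

$$(\mathsf CV)_j=8(V_{j+1}-V_{j-1})+35(V_{j+2}-V_{j-2}).$$

Set $\bar f=\mathsf C\bar V$, $\bar h=\max_j\bar f_j$ and $\varphi_j=\bar h-\bar f_j\ge0$.

On $[0,1/2]$ we have $\bar V(t)=\bar V(0)-t\bar U(0)+(t^2/2,0,0,0,0)$. Substituting gives $62\bar f_0=168-252t$ and

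$$\begin{aligned}62(\bar f_0-\bar f_1)&=(1-2t)(125-124t),&62(\bar f_0-\bar f_2)&=459-1398t+1085t^2,\\62(\bar f_0-\bar f_3)&=256+260t-1085t^2,&62(\bar f_0-\bar f_4)&=252t-248t^2.\end{aligned}$$

These four differences are positive on $[0,1/2]$, except that the first vanishes at $1/2$ and the last at $0$. The map $t\mapsto(1+t)/2$ sends $I_m$ to $I_{m+1}$, so

$$\bar f_{j+1}\bigl((1+t)/2\bigr)=\bar f_j(t)/4.$$

It follows that $\varphi_j$ is Lipschitz and vanishes on phase $j$ and at $t=1$. It also follows that $\bar h$ decreases to $\bar h(1)=0$, with $|\bar h'|\le5$ and

$$\int_0^1\bar h=\frac87\int_0^{1/2}\bar f_0=\frac{30}{31}.$$

Call a time *near phase $j$* if it lies strictly between $I^\circ_{m-1}$ and $I^\circ_{m+1}$ for some $m\equiv j$. For $m=0$, this means that it precedes $I_1^\circ$. Compactness in period $0$ and self-similarity give a constant $c>0$ such that, for $j\in\{0,1,2,3\}$,

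$$\varphi_j(t)\ge c\Lambda^{-n}\quad\text{if $t$ is in period $n$ and not near phase $j$.}\tag{6}$$

### 5.2 The program

Let $M\ge3$ be a large constant. The unknowns are

- $U_0,\dots,U_4$, with upper bounds $\bar U_j(0)$;
- $h$ and $G$, with upper bound $M$;
- $Y_i^\pm$ and $Z_i^\pm$ for each coordinate $i$ of $(z,r)$, with upper bound $M$.

Abbreviate

$$Y=Y^+-Y^-,\qquad Z=Z^+-Z^-,\qquad f(t)=\mathsf C\Bigl(\bar V(0)-\int_0^tU\Bigr).$$

Write (4) as a finite list of homogeneous linear inequalities $P_l(y,y')\ge0$ in $y=(z,r)$ and $y'=(z',r')$. The constraints, imposed at every $t$, are:

- **(P1)** $\sum_jU_j=1-t$, and $h\ge f_j$ for all $j$.
- **(P2)** $Z_i^++Z_i^-=MU_0$ and $Y_i^++Y_i^-=MU_2$ for all $i$.
- **(P3)** $P_l(Y,\Lambda Z)\ge-M(h-f_1)$ for all $l$.
- **(P4)** $|Y_i-Z_i|\le M(h-f_3)$ for all $i$.
- **(P5)** $|Y_i-(\bar z_0)_i|\le M(\bar U_2(0)-U_2)$ for every flow coordinate $i$, and $G\le1+Y_r+M(\bar U_2(0)-U_2)$.

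The objective is

$$J=\int_0^1G-K_0\Bigl(\int_0^1h-\frac{30}{31}\Bigr).$$

Below we choose the integers $M$, $K_0$ and $K$, in that order and independently of $(N,s)$. They can therefore be hard-wired into the reduction.

The intended behaviour is to update $Z$ in phase 0, check the transition in phase 1, update $Y$ in phase 2, and check $Y=Z$ in phase 3.

### 5.3 Proof of Proposition 5(a)

Take $U=\bar U$, $h=\bar h$ and $G(t)=s\kappa(1-t)$. Then $f=\bar f$, (P1) holds, and $J=s\kappa/2$.

Let $y_n=\Lambda^{-n}(\bar z_n,\bar r_n)$ and start with $Y=Z=y_0$. Move $Z$ linearly from $y_n$ to $y_{n+1}$ during $I^\circ_{5n}$. Move $Y$ likewise during $I^\circ_{5n+2}$. Keep both constant otherwise, and set $Y(1)=Z(1)=0$.

In period $n$, these functions have size $O(\Lambda^{-n})$ and speed $O(32^n\Lambda^{-n})=O(1)$. Hence, for large $M$, the functions

$$Z_i^\pm=(M\bar U_0\pm Z_i)/2,\qquad Y_i^\pm=(M\bar U_2\pm Y_i)/2$$

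are nonincreasing, $M$-Lipschitz and zero at $1$. They satisfy (P2).

Near phase 1 we have $(Y,Z)=(y_n,y_{n+1})$, so $P_l(Y,\Lambda Z)\ge0$. Near phase 3 we have $Y=Z$. At the remaining times of period $n$, the left sides of (P3) and (P4) are $O(\Lambda^{-n})$. By (6), both constraints hold for large $M$.

Before $I_2^\circ$, (P5) holds because $Y=y_0$ and $G\le s\kappa=1+\bar r_0$. From the start of $I_2^\circ$ onward, $\bar U_2(0)-U_2\ge1/24$, so (P5) holds for large $M$. ∎

### 5.4 Proof of Proposition 5(b)

Take any candidate solution, and put

$$\epsilon=\int_0^1e,\qquad X=\int_0^1h-\frac{30}{31}.$$

Let $\nu_j$ be the nonnegative measure with $\nu_j[0,t]=\bar U_j(0)-U_j(t)$.

**Step 1: departures from the clock are costly.** Put $\tilde U=U-\bar U$. Fubini's theorem, skew-symmetry and the identity $\bar f'=-\mathsf C\bar U$ give

$$\int_0^1\langle\bar u,f-\bar f\rangle=-\int_0^1\langle\bar U,\mathsf C\tilde U\rangle=-\int_0^1\langle\bar f',\tilde U\rangle=\sum_j\int_0^1\varphi_j'\tilde U_j-\int_0^1\bar h'\sum_j\tilde U_j.$$

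Here $\tilde U_j(t)=\int_0^t\bar u_j-\nu_j[0,t]$. Since $\varphi_j(1)=0$ and $\varphi_j\bar u_j=0$, Fubini's theorem also gives $\int\varphi_j'\tilde U_j=\int\varphi_j\,d\nu_j$. By (P1), $|\sum_j\tilde U_j|\le e$. Using $\langle\bar u,\bar f\rangle=\bar h$, we obtain

$$X\ge\int_0^1\sum_j\bar u_j(h-f_j)+\sum_j\int\varphi_j\,d\nu_j-5\epsilon.$$

Define $\psi=\sum_j\bar u_j(h-f_j)+2e$. By (P1), $\psi\ge e\ge0$. During phase $j$ we also have $\psi\ge h-f_j$. The last display shows that

$$E:=\int_0^1\psi+\sum_j\int\varphi_j\,d\nu_j\quad\text{satisfies}\quad\epsilon\le E\le X+7\epsilon.\tag{7}$$

**Step 2: sampling gives an approximate run.** By averaging, choose $t_n\in I^\circ_{5n+1}$ and $t_n'\in I^\circ_{5n+3}$ at which $\psi=O(32^nE)$.

No point of $[t_n,t'_n]$ is near phase 0. No point of $[t'_n,t_{n+1}]$ or $[0,t_0]$ is near phase 2. So (6) gives

$$\nu_0[t_n,t_n']=O(\Lambda^nE),\qquad\nu_2[t'_n,t_{n+1}]=O(\Lambda^nE),\qquad\nu_2[0,t_0]=O(E).$$

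Both $Y_i^+$ and $Y_i^-$ are nonincreasing. Hence (P2) implies, for $t\le t'$,

$$|Y_i(t)-Y_i(t')|\le M\nu_2(t,t']+e(t)+e(t').\tag{8}$$

The same bound holds for $Z$ with $\nu_0$. Combining these bounds with (P4) at $t'_n$ gives

$$Z(t_n)\approx Z(t_n')\approx Y(t'_n)\approx Y(t_{n+1}),$$

where each error is $O(\Lambda^nE)$.

Define $(z_n,r_n)=\Lambda^nY(t_n)$, which is $O(\Lambda^n)$. By (P3) at $t_n$, the step from $n$ to $n+1$ violates (4) by $O(\Lambda^{2n}E)$. By (P5) at $t_0$, $|z_0-\bar z_0|=O(E)$. Lemma 4(b) now yields

$$1+r_0\le s\kappa+O(E).$$

**Step 3: the objective.** For $t\le1/2$, (P5) and (8) give $G(t)\le1+r_0+2e(t)+O(E)$. Since $G$ is nonincreasing,

$$\int_0^1G\le2\int_0^{1/2}G\le s\kappa+K_0E$$

for some constant $K_0$. We use this $K_0$ in the objective. By (7),

$$J\le s\kappa+K_0(E-X)\le s\kappa+7K_0\epsilon.$$

Any $K\ge\max\{7K_0,M,5\}$ satisfies both parts of the proposition. ∎

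## 6. Making the coefficients nonnegative

A *covering program* has finitely many unknowns $S_i:[0,\infty)\to[0,B_i]$. Each is nonincreasing, right-continuous and eventually zero. The constraints are

$$\Phi_k(t)=\langle r_k,S(t)\rangle+\int_0^t\langle m_k,S\rangle+\beta_kt-c_k\ge0\qquad(t\ge0).\tag{9}$$

The data are rational, with $r_k\ge0$ and $m_k>0$ coordinatewise, $\beta_k>0$, and $\langle r_k,B\rangle\ge c_k$. The program also has a rational budget $b$ and a cost

$$\mathrm{cost}(S)=\int_0^\infty\langle w,S\rangle,$$

where $w>0$ is rational.

**Proposition 6.** From $(N,s)$ one can compute a rational $\lambda\in(0,1]$ and a covering program, with fixed numbers of unknowns and constraints, such that:

- (a) If $s\kappa\ge0$, then for every $\delta>0$ there is a feasible step function $S$, with finitely many steps and zero on $[1,\infty)$, such that $\mathrm{cost}(S)\le b-\lambda s\kappa/2+\delta$.
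- (b) Let $\delta\ge0$ and let $D\ge0$ be integrable. If $\Phi_k(t)\ge\beta_kD(t)-\delta$ for all $k$ and all $t\in[0,1]$, then

$$\mathrm{cost}(S)\ge b-\lambda s\kappa-\delta+\int_0^1D.$$

**Proof.** Take the program of Proposition 5, with unknowns $x_1,\dots,x_p$ and constraints $L_k\ge0$. Fix $A\ge\max\{4,2pK\}$. Let $S=(x,W,F)$, where the new unknowns $W,F$ have upper bound $A$. Define

$$\Sigma=\sum_ix_i+W+F,\qquad q=\Sigma-A(1-t),\qquad\bar W=\tfrac A8(1-t)^2,$$

$$\sigma=\Sigma+W+\tfrac14\int_0^t\Sigma+At-\tfrac{9A}8\ =\ q+W-\bar W+\tfrac14\int_0^tq.$$

Impose the constraints

$$2\sigma+q\ge0,\qquad2\sigma-q\ge0,\qquad C\sigma+L_k\ge0\ \text{ for all }k.$$

For a large enough computable $C\ge1$, their coefficients have the signs required in (9). At $t=0$ with $S(0)=B$, we have $0\le q<\sigma$. So for large $C$ the conditions $\langle r_k,B\rangle\ge c_k$ hold as well.

Set

$$\mathrm{cost}(S)=\int_0^\infty\bigl(\Sigma+W-\lambda\langle o,x\rangle\bigr),\qquad b=\tfrac{13A}{24}+\lambda J_0.$$

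Choose $\lambda\in(0,1]$ so small that all cost weights are positive and $\lambda KC\le1/4$. Then

$$\mathrm{cost}(S)-b\ \ge\ \int_0^1(q+W-\bar W)-\lambda J(x),\tag{10}$$

with equality if $S$ vanishes on $[1,\infty)$.

(a) On $[0,1]$, take $x$ from Proposition 5(a), $W=\bar W$, and $F=A(1-t)-\bar W-\sum_ix_i$. Then $F(1)=0$, $F\le A$, and $F'\le-A+A/4+A/2<0$. So $F$ is admissible. Extend $S$ by zero beyond $1$.

On $[0,1]$ we have $q=\sigma=0$, so the constraints hold. They continue to hold for $t>1$ because $\beta_k>0$. By (10), the cost is $b-\lambda s\kappa/2$.

Now replace $S(t)$ by $S(\lfloor nt\rfloor/n)\ge S(t)$, where $\lfloor\cdot\rfloor$ is the integer part. This preserves (9) and raises the cost by $O(1/n)$.

(b) Put $\hat\sigma=\sigma+\delta$. The first two constraints have $t$-coefficients $3A$ and $A$. On $[0,1]$, the hypothesis therefore gives

$$\hat\sigma\ge AD\ge0,\qquad|q|\le2\hat\sigma,\qquad e\le C\hat\sigma.$$

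Consequently,

$$\int_0^1(q+W-\bar W)\ \ge\ \int_0^1\sigma-\frac14\int_0^1|q|\ \ge\ \frac12\int_0^1\hat\sigma-\delta.$$

Proposition 5(b) gives $\lambda J(x)\le\lambda s\kappa+\frac14\int_0^1\hat\sigma$. Substitute both bounds into (10), and use $\hat\sigma\ge4D$. ∎

## 7. From covering programs to selling information

Take the program of Proposition 6, and index its constraints by $k=2,3,\dots,k_{\max}$. Rescale the unknowns so that every $B_i=1$. Rescale each constraint so that $\sum_im_{ki}+\beta_k=1$. This changes the error $\delta$ in Proposition 6(b) by at most a constant factor.

In this section, constants in $O(\cdot)$ may depend on the program, but not on $\delta$, $\varepsilon$ or the protocol.

### 7.1 The context

Write $\hat c(S)=\mathrm{cost}(S)/|w|$ and $\hat b=b/|w|$, where $|w|=\sum_iw_i$. Choose rationals $0<\beta_0<\beta_1<\min_{k\ge2}\beta_k$. Put $m_k=(1-\beta_k)w/|w|$ for $k=0,1$.

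Choose a rational $T\ge2$ so large that

$$\xi_0=(1-\beta_0)\hat b+\beta_0T,\qquad P=(1-\beta_1)\hat b+\beta_1T$$

satisfy $0<\xi_0<P$, and $c_k\le P\le\beta_kT$ for all $k\ge2$. Set $\xi_k=P$ for $k\ge1$.

**States.** There is one *ordinary* state $i$ for each unknown $S_i$. There are also two *special* states, $\oplus$ and $\ominus$.

**Types.** The types $0,1,\dots,k_{\max}$ are equally likely. Given type $k$, ordinary state $i$ has probability $m_{ki}$, and each special state has probability $\beta_k/2$. The prior has full support.

**Actions.** There are two *guesses*, $\oplus$ and $\ominus$, and a third action $\circ$. Utility is minus the following loss.

- A guess costs type $k$ nothing, except in the opposite special state, where it costs $2\xi_k/\beta_k$.
- For $k\ge2$, action $\circ$ costs $r_{ki}/m_{ki}$ in ordinary state $i$, and $(P-c_k)/\beta_k$ in each special state.
- For $k=0,1$, action $\circ$ is a copy of the guess $\oplus$. We assume without loss of generality that these types never use it.

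An informed buyer has zero loss. An uninformed type $k$ loses $\xi_k$ in expectation by guessing. If $k\ge2$, he loses $\sum_ir_{ki}+P-c_k\ge P$ by playing $\circ$. So $\xi_k$ is indeed type $k$'s value for the information, and $\mathrm{FS}$ is the average of the $\xi_k$.

A buyer's *expense* is his expected loss plus his expected payment.

### 7.2 The two directions

**Lemma 7.** Let $\delta\ge0$ be sufficiently small. Suppose $S$ is a feasible step function with finitely many steps, is zero on $[1,\infty)$, and has cost at most $b+\delta$. Then some protocol extracts $\mathrm{FS}-O(\delta)$.

**Proof.** Define $T'$ by $(1-\beta_0)\hat c(S)+\beta_0T'=\xi_0$. Put $\Delta=\max\{0,T-T'\}=O(\delta)$. For small $\delta$ we have $T'>1$ and $P-\Delta\ge\xi_0$. Offer two options.

1. Pay $P-\Delta$ and learn the state.
2. Pay in instalments up to a hidden price $\tau$, and then learn the state. In ordinary state $i$, the price satisfies $\Pr[\tau>t]=S_i(t)$. In both special states, $\tau=T'$.

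Suppose type $k$ takes option 2 with a cap $t<T'$. If he guesses after quitting, he is wrong in one special state, so his expense is at least $\xi_k$. If $k\ge2$ and he plays $\circ$ after quitting, his expense is at least $P+\Phi_k(t)\ge P$.

Suppose instead that he completes option 2. Type 0 pays exactly $\xi_0$ in expectation. Type 1 pays

$$(1-\beta_1)\hat c(S)+\beta_1T'=P+\frac{\beta_1-\beta_0}{1-\beta_0}(T'-T)\ge P-\Delta.$$

Each type $k\ge2$ pays at least $\beta_kT'\ge P-\Delta$.

It is therefore optimal for type 0 to complete option 2, and for every other type to take option 1. The revenue is at least $\mathrm{FS}-\Delta$. ∎

**Lemma 8.** If a protocol of length $\ell$ extracts $\mathrm{FS}-\varepsilon$, where $\varepsilon\ge0$, then

$$\frac1{2(\ell+1)}\le\lambda s\kappa+O(\varepsilon).\tag{11}$$

**Proof.** Fix optimal strategies that give this revenue. Type $k$ can quit without paying, so his expense is at most $\xi_k$. Losses are nonnegative. Hence each type $k$ pays at least $\xi_k-O(\varepsilon)$ and has loss $O(\varepsilon)$. By optimality, *every* strategy of a type $k\ge1$ has expense at least $P-O(\varepsilon)$.

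Let $\tau$ be the total payment under type 0's strategy. For ordinary states, put $S_i(t)=\Pr[\tau>t\mid i]$. Let $\mathbb E_*$ denote expectation under this strategy when the state is a uniformly random special state.

A type $k$ who copies type 0's strategy, including his guess, has $\xi_k/\xi_0$ times type 0's loss. This is $O(\varepsilon)$.

*The budget.* Type 0's payment, and type 1's option to copy him, give

$$(1-\beta_0)(\hat c(S)-\hat b)+\beta_0(\mathbb E_*\tau-T)\le0,$$

$$(1-\beta_1)(\hat c(S)-\hat b)+\beta_1(\mathbb E_*\tau-T)\ge-O(\varepsilon).$$

Subtracting $\beta_0$ times the second inequality from $\beta_1$ times the first gives $(\beta_1-\beta_0)(\hat c(S)-\hat b)\le O(\varepsilon)$. Thus $\mathrm{cost}(S)\le b+O(\varepsilon)$.

*The constraints.* Along a play of type 0, let $\tau_t$ be the largest cumulative payment that is at most $t$, counting the initial value $0$. Put $D(t)=t-\mathbb E_*\tau_t\ge0$.

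On $[0,1]$, the function $t-\tau_t$ is a sawtooth of slope one with at most $\ell+1$ teeth. Its integral is half the sum of the squared tooth lengths. Hence

$$\int_0^1D\ge\frac1{2(\ell+1)}.$$

A type $k\ge2$ can copy type 0, but quit and play $\circ$ rather than let his total payment exceed $t$. His expected payment is then at most

$$\int_0^t\langle m_k,S\rangle+\beta_k\bigl(t-D(t)\bigr).$$

His expected loss is at most $\langle r_k,S(t)\rangle+P-c_k+O(\varepsilon)$. The sum must be at least $P-O(\varepsilon)$, so

$$\Phi_k(t)\ge\beta_kD(t)-O(\varepsilon).$$

Proposition 6(b) and the budget bound now give (11). ∎

### 7.3 Proof of Theorem 3

The context is computable from $(N,s)$, and its sets of states, types and actions are fixed.

**(a)** Take $s=+1$. If the machine halts, then $\kappa>0$, and Proposition 6(a) gives a feasible step function of cost at most $b$. By Lemma 7 with $\delta=0$, some protocol extracts $\mathrm{FS}$. If the machine does not halt, then $\kappa=0$, and (11) with $\varepsilon=0$ shows that no protocol does.

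The problem is r.e. by Theorem 1. For each $m$, the existence of prices $t_1,\dots,t_m$ and a truthful metered menu with revenue at least $R$ is a first-order sentence over the reals. Such sentences are decidable by Tarski's theorem.

**(b)** Take $s=-1$. If the machine does not halt, then Proposition 6(a) and Lemma 7, with $\delta\to0$, give $\mathrm{OPT}=\mathrm{FS}$. If it halts, (11) implies $\lambda\kappa\le O(\varepsilon)$ for every protocol extracting $\mathrm{FS}-\varepsilon$. So $\mathrm{OPT}<\mathrm{FS}$.

The problem is co-r.e. because Theorem 2 computes upper bounds that converge to $\mathrm{OPT}$.

**(c)** Take any non-halting input. Then $\mathrm{OPT}=\mathrm{FS}$, and (11) reads $1/(2(\ell+1))\le O(\varepsilon)$.

**(d)** Take $s=+1$, and suppose the machine first reaches $H$ at step $n$. Then $\mathrm{OPT}=\mathrm{FS}$ is attained, and $\kappa\le2\gamma^n$. By (11), every optimal protocol has $\ell+1\ge\gamma^{-n}/4$. A computable bound on the shortest optimal length would therefore give a computable bound on the halting time, which is impossible. ∎

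## 8. Remaining questions

Two quantitative questions remain. The worst-case length needed for additive error $\varepsilon$ lies between $\Omega(1/\varepsilon)$ and $O(\varepsilon^{-2}\log(1/\varepsilon))$. The numbers of states and types in Theorem 3 are fixed but large, and the least sizes at which undecidability occurs are unknown.
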